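\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Sp}{\mathbb S}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lead}{lead}
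\DeclareMathOperator{\sgn}{sgn}

\title[Insertion outside the stable range]{Insertion on partition diagrams outside the stable range, with applications to bases of centralizer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colmenarejo, Orellana, Saliola, Schilling and Zabrocki gave an insertion algorithm from partition diagrams to pairs of standard multiset tableaux. For $n\geqslant 2k$, it accounts for the dimensions and branching rules of nine diagram algebras acting on $(\CC^n)^{\otimes k}$. We remove the hypothesis $n\geqslant 2k$ and replace the dimension counts by bases. For every $n$ and each of the nine algebras, the diagrams whose tableaux satisfy explicit inequalities form a basis of the image of the algebra on tensor space, and these tableaux give bases of its irreducible modules. For the partition and Brauer algebras, the basis of the image is valid over every commutative ring. We also prove a rank formula for the matrix that expands diagrams in seminormal matrix units. It shows that the insertion can be recovered from this matrix. The basis theorem and the rank formula extend to the centralizer algebras of the groups $G(r,1,n)$.
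\end{abstract}

\maketitle

\section{Introduction}

We study an insertion algorithm for partition diagrams when the vector space on whose tensor powers they act has small dimension. The diagrams are then linearly dependent as operators. We show that the algorithm decides which of them to keep, and that the algorithm is in turn determined by the linear algebra of these operators.

\medskip

The Robinson--Schensted--Knuth (RSK) correspondence on permutations mirrors the decomposition of a group algebra into matrix algebras. Colmenarejo, Orellana, Saliola, Schilling and Zabrocki \cite{COSSZ} found an analogue that sends a set partition of $2k$ points to a pair of standard multiset tableaux of the same shape. Their algorithm serves nine algebras at once: the partition, symmetric group, Brauer, rook, rook-Brauer, planar, Temperley--Lieb, planar rook and Motzkin algebras. In each case the tableaux count the dimensions of the irreducible modules, and a deletion map $\phi$ on tableaux reproduces the branching rule \cite[Theorems 6.3 and 6.13]{COSSZ}. These results assume $n\geqslant 2k$. For a fixed space $V=\CC^n$, they therefore describe only finitely many of the powers $V^{\otimes k}$.

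Here we treat all $n$ and $k$, without changing the algorithm. We call a tableau \emph{$n$-admissible} if the shapes obtained by iterating $\phi$ satisfy the inequalities in Table~\ref{tab:families}, and a diagram $n$-admissible if both of its tableaux are. Let $\cA_k$ be the image in $\End(V^{\otimes k})$ of any of the nine algebras. We prove the following.
\begin{itemize}
\item The $n$-admissible diagrams form a basis of $\cA_k$ (Theorem~\ref{thm:basis}). For the partition and Brauer algebras this holds over every commutative ring (Theorem~\ref{thm:integral}).
\item Expand the diagrams in the seminormal matrix units of $\cA_k$. Keep the rows in a lower set $D$ of diagrams and the columns in an upper set $Y$ of pairs of tableaux, for two explicit partial orders. The rank of this submatrix is the number of diagrams in $D$ that insert into $Y$ (Theorem~\ref{thm:rank}). This property determines the insertion.
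\item The $n$-admissible tableaux of a given shape yield an explicit basis of the corresponding irreducible $\cA_k$-module (Theorem~\ref{thm:modules}).
\end{itemize}
When $n\geqslant 2k$ every tableau is admissible, and taking dimensions gives back \cite[Corollaries 6.8 and 6.16]{COSSZ}. The rank formula strengthens those results in that range too.

\medskip

Bijections between diagrams and pairs of paths have a longer history. The paths used here are those of Halverson and Lewandowski \cite{HL} and of Chen, Deng, Du, Stanley and Yan \cite{CDDSY}. For the partition algebra alone, a different bijection of Martin and Rollet \cite{MR} covers all $n$. It selects the diagrams with at most $n$ blocks, which index the usual basis of the centralizer \cite{Jon94,BH}. This criterion cannot pass to the subalgebras, since every Brauer diagram has $k$ blocks. Further bijections for vacillating tableaux appear in \cite{Kra,WY}, and Wilson \cite{Wil} extended the insertion of \cite{COSSZ} to superalphabets.

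Bases of diagrams are known for the classical groups. Baik and Rains \cite{BR} described such bases by monotone subsequences. In particular, the symmetric group case of Theorem~\ref{thm:basis} is known; see also \cite{RSS,Don}. The closest model for our result is the basis of $(m+1)$-noncrossing matchings given by Rubey and Westbury \cite{RW} for $Sp_{2m}$. Bowman, Enyang and Goodman \cite{BEG} constructed integral bases of Brauer centralizer algebras indexed by pairs of admissible paths. Their basis elements are linear combinations of diagrams. For modules, see \cite{HJ} in the stable range and \cite{BDE} for path bases of the simple modules of the partition algebra. The planar cases of our theorems are essentially consequences of the theory of Jones \cite{Jon83}. To our knowledge, the diagram bases and the rank formula are new for the partition, Brauer, rook and rook-Brauer algebras.

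Two ideas in the proofs come from determinantal ideals. Identifying leading terms by an RSK count is due to Sturmfels \cite{Stu}, and passing to sums and intersections by a dimension count is due to Bruns and Conca \cite{BC}. Symmetrizing along increasing subsequences is used in \cite{Don}, and relations close to the one we use for the partition algebra occur in \cite{Rho,LZ}. What we add is a single order on diagrams that is lowered by such relations at every position in the diagram simultaneously. For permutations, other ways of extracting RSK from geometry or representation theory are given in \cite{Ste,Stern}.

\medskip

Section~\ref{sec:objects} introduces diagrams, tableaux and admissibility. Section~\ref{sec:rsk} recalls the insertion and describes its shapes by crossings and nestings. Section~\ref{sec:rep} collects the representation theory that we need. The basis theorem is proved in Section~\ref{sec:basis}. Section~\ref{sec:rank} contains the rank formula, the module bases and an answer to a question of Donkin. Wreath products are treated in Section~\ref{sec:wreath}.

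\section{Diagrams and multiset tableaux}\label{sec:objects}

Fix integers $n,k\geqslant 1$, with no relation between them, and write $[k]=\{1,\dots,k\}$.

\subsection{Partitions}
The conjugate of a partition $\mu$ is $\mu'$, and $\Sp^\mu$ is the Specht module of the symmetric group $\Sym_{|\mu|}$. A subset of a poset is a \defn{lower set} if it is closed under going down, and an \defn{upper set} if its complement is a lower set.

\subsection{Diagrams and arcs}
A \defn{diagram} is a set partition $\pi$ of the top vertices $1,\dots,k$ and the bottom vertices $\ov1,\dots,\ov k$. A block is \defn{propagating} if it meets both rows. We identify $\ov i$ with $2k+1-i$, so that $\pi$ is a set partition of $[2k]$. An \defn{arc} is a pair $(a,b)$, with $a<b$, of consecutive elements of a block.

A \defn{cut} is a number $c\in\{0,\frac12,1,\dots,2k\}$. A pair $(a,b)$ lies \defn{over} $c$ if $a\leqslant c\leqslant b-1$. For an integer $j$, lying over $j$ means $a\leqslant j<b$, and lying over $j-\frac12$ means $a<j<b$. Let $r_c(\pi)$ be the number of arcs over $c$. Thus $r_k(\pi)$ is the number of propagating blocks.

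List some arcs over $c$ by increasing left endpoints. They form a \defn{nesting} if their right endpoints decrease, and a \defn{crossing} if their right endpoints increase. A diagram is planar exactly when it has no crossing of two arcs.

\subsection{Diagram algebras on tensor space}
Let $V=\CC^n$. A diagram $\pi$ acts on $V^{\otimes k}$ by the matrix
\begin{equation}\label{eq:d}
d_\pi(x_1,\dots,x_{2k})=\prod_{(a,b)\text{ an arc of }\pi}\delta(x_a,x_b),\qquad x_i\in[n],
\end{equation}
whose rows are indexed by the top variables and whose columns are indexed by the bottom variables.

We fix one of the nine \defn{families} in Table~\ref{tab:families}. From now on, diagrams belong to this family unless we say otherwise. Let $\cA_k$ be the span of their matrices. This algebra is closed under conjugate transposition, so it is semisimple.

The \defn{levels} are all the cuts for the families $\fm P$ and $\fm{PP}$, and the integer cuts for the others. For $\fm P$ and $\fm{PP}$, let $\cA_{j-1/2}\subseteq\cA_j$ be spanned by the diagrams in which $j$ and $\ov j$ share a block. For a level $c\leqslant k$, we embed $\cA_c$ in $\cA_k$ by letting it act on the first $\lceil c\rceil$ tensor factors.

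\begin{table}[ht]
\caption{The nine families. In the four planar families all shapes have at most one row. In the last line, $\eta=2|\mu|$ at integer levels and $\eta=2|\mu|+1$ at the others.}
\label{tab:families}
\small
\begin{tabular}{llll}
\toprule
Family & Diagrams & Step from $j-1$ to $j$ & $n$-admissible shapes $\mu$\\
\midrule
$\fm P$ & all & unrestricted & $|\mu|+\mu_1\leqslant n$ at integer levels,\\
&&& $|\mu|+\mu_1\leqslant n-1$ at the others\\
$\fm S$ & permutations & add & $\mu'_1\leqslant n$\\
$\fm B$ & perfect matchings & add or remove & $\mu'_1+\mu'_2\leqslant n$\\
$\fm R$ & partial permutations & add or stay & $\mu'_1\leqslant n-1$\\
$\fm{RB}$ & matchings & add, remove or stay & $\mu'_1+\mu'_2\leqslant n-1$\\
\midrule
$\fm{TL},\fm{PR},\fm M$ & planar in $\fm B,\fm R,\fm{RB}$ & as for $\fm B,\fm R,\fm{RB}$ & as for $\fm B,\fm R,\fm{RB}$\\
$\fm{PP}$ & planar & unrestricted & $\eta\leqslant 1,2,4$ if $n=1,2,3$;\\
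&&& all shapes if $n\geqslant4$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Multiset tableaux}
Disjoint sets are compared by their largest elements. A \defn{tableau} of shape $\mu$ is a set partition of $[k]$ in which $|\mu|$ of the blocks are placed in the cells of $\mu$, increasing along rows and columns. The other blocks are \defn{free}. For any $N\geqslant 2k$, we may put the free blocks at the end of a new first row of length $N-|\mu|$, padded with empty cells. This identifies our tableaux with the standard multiset tableaux of shape $(N-|\mu|,\mu)$ in \cite{COSSZ}.

The map $\phi$ acts on a tableau $S$ in two stages. First delete the block $B$ containing $k$, together with its cell if it has one. Then row insert $B\setminus\{k\}$ if it is nonempty. Iterating $\phi$ and recording the shape after each stage gives the \defn{path}
\[
\emptyset=S(0),\ S(\tfrac12),\ S(1),\ \dots,\ S(k)=\mu .
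\]
By \cite[Propositions 6.11 and 6.14]{COSSZ}, this is a bijection from tableaux onto the sequences that start at $\emptyset$, lose at most one cell from $j-1$ to $j-\frac12$, and gain at most one cell from $j-\frac12$ to $j$. A step from $j-1$ to $j$ is called \emph{add}, \emph{remove} or \emph{stay} if it only gains, only loses, or does neither.

\begin{definition}
A tableau belongs to the family if its path obeys the rule in Table~\ref{tab:families}. Such a tableau $S$, or its path, is \defn{$n$-admissible} if $S(c)$ satisfies the condition in the last column at every level $c\leqslant k$.
\end{definition}

We usually omit $n$ from this term. If $n\geqslant 2k$, all the conditions hold automatically.

\begin{remark}
For small $n$ one might instead ask that $S$ come from a standard multiset tableau with $n$ cells. That condition is not preserved by $\phi$. For $n=1$ and $k=2$, it selects the tableau with the single free block $\{1,2\}$, which $\phi$ sends to a tableau of shape $(1)$. The admissible tableau for $\fm P$ has the free blocks $\{1\}$ and $\{2\}$.
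\end{remark}

\section{The correspondence}\label{sec:rsk}

The insertion of \cite[Section 6.1]{COSSZ} sends a diagram $\pi$ to a pair $(T,S)$ of tableaux on the bottom and top vertices, respectively. The non-propagating blocks become free blocks. The propagating blocks are listed by increasing bottom parts, their top parts are row inserted to form $S$, and their bottom parts are recorded in $T$. (In \cite{COSSZ} the two rows play opposite roles, which gives the same result by the symmetry of RSK.) This is a bijection from all set partitions of $[2k]$ to pairs of tableaux of the same shape.

For a cut $c$, list the arcs over $c$ by decreasing right endpoints and row insert their left endpoints. Let $Q_c$ be the resulting Young tableau and $w_\pi(c)$ its shape. We call $w_\pi$ the \defn{walk} of $\pi$; compare \cite{CDDSY,HL}. Increasing subsequences of the inserted word are nestings, and decreasing subsequences are crossings. Hence Greene's theorem \cite{Gre} says that the first $t$ rows (respectively, columns) of $w_\pi(c)$ contain as many cells as a largest union of $t$ disjoint nestings (respectively, crossings) over $c$ contains arcs.

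\begin{lemma}\label{lem:walk}
If $\pi$ inserts to $(T,S)$, then $w_\pi(c)=S(c)$ and $w_\pi(2k-c)=T(c)$ for all $c\leqslant k$. The diagram belongs to a given family if and only if both tableaux do.
\end{lemma}

\begin{proof}
Replacing each entry of $S$ by its largest element gives $Q_k$. Moving from the cut $j$ to $j-\frac12$ deletes the letter $j$ from the word if $j$ is a left endpoint. This letter is the largest, so its cell is deleted from $Q_j$. Moving on to $j-1$ appends the letter $a$ if $(a,j)$ is an arc, so $a$ is row inserted. These are the two stages of $\phi$, and $w_\pi(c)=S(c)$ follows by descending induction. Exchanging the two rows of $\pi$ exchanges $S$ with $T$ and $c$ with $2k-c$. It preserves nestings, so Greene's theorem gives the statement about $T$.

This also shows that step $j$ of the path of $S$ loses a cell exactly when $j$ is a right endpoint, and gains one exactly when $j$ is a left endpoint. The mirror statement holds for $T$. The step rules in Table~\ref{tab:families} thus restate the definitions of the families vertex by vertex. Finally, $\pi$ is planar if and only if no shape in its walk has two rows.
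\end{proof}

We call a diagram \defn{admissible} if both of its tableaux are admissible, and write $\cW$ for the set of walks of admissible diagrams. By Lemma~\ref{lem:walk}, we have bijections
\begin{equation}\label{eq:bij}
\{\text{admissible diagrams}\}\longleftrightarrow
\{\text{pairs of admissible tableaux of the same shape}\}\longleftrightarrow\cW .
\end{equation}

\begin{example}
The diagram $\{\{1,3,\ov2\},\{2,\ov3\},\{\ov1\}\}$ in $\fm P$ has arcs $(1,3)$, $(2,4)$ and $(3,5)$. The tableau $S$ is a column with entries $\{2\},\{1,3\}$. The tableau $T$ is a column with entries $\{\ov2\},\{\ov3\}$, with $\{\ov1\}$ free. Their paths are
\[
S:\ \emptyset,\emptyset,(1),(1),(1,1),(1),(1,1),\qquad
T:\ \emptyset,\emptyset,\emptyset,\emptyset,(1),(1),(1,1).
\]
So the diagram is $n$-admissible exactly when $n\geqslant3$.
\end{example}

\section{Paths and representation theory}\label{sec:rep}

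This section restates classical results in a form common to the nine families.

\subsection{Irreducible modules}
Let $c\leqslant k$ be a level and $j=\lceil c\rceil$. Take a set partition of $[j]$. If $c$ is not an integer, call the block containing $j$ \emph{marked}. Choose unmarked blocks $B_1,\dots,B_p$. For $h\in\Sym_p$, let $f_h$ be the matrix of the diagram with the blocks $B_{h(i)}\cup\ov{B_i}$, the block $B\cup\ov B$ if $B$ is marked, and the two blocks $B$ and $\ov B$ for every remaining $B$. If the diagram for $h=1$ is in the family, we call $f$ a \defn{projection of width $p$}. By linearity we obtain $f_y\in\cA_c$ for $y\in\CC\Sym_p$. In the planar families we allow only $y=1$.

\begin{prop}\label{prop:rep}
The irreducible $\cA_c$-modules $L_c^\nu$ can be labelled by the shapes $\nu$ reached at level $c$ by admissible paths, so that the following hold.
\begin{enumerate}
\item[(a)] Restriction from one level to the previous one is multiplicity free, and the paths in the Bratteli diagram are the admissible paths.
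\item[(b)] If $f$ is a projection of width $p$, then $f_y$ acts on $L^\nu_c$ as zero when $p<|\nu|$, and with rank $\dim(y\Sp^\nu)$ when $p=|\nu|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset V$ be the space of vectors with coordinate sum zero. Then $V=\CC\oplus U$ and $V^{\otimes j}=\bigoplus_{I\subseteq[j]}U^{\otimes I}$. The families $\fm R,\fm{RB},\fm{PR},\fm M$ are closed under deleting arcs. Their spans are therefore unchanged if each $\delta$ in \eqref{eq:d} is replaced by $\delta-1/n$. A diagram modified in this way maps one summand $U^{\otimes I}$ to one summand and kills the others. There it acts, up to a nonzero scalar, as the diagram with its singletons removed. This reduces these four families to permutations, perfect matchings, identity maps and planar perfect matchings acting on powers of $U$. The summand $\CC$ of $V$ accounts for the steps that stay.

For $\fm P,\fm S,\fm B,\fm R,\fm{RB}$, the first fundamental theorems \cite{Jon94,Wey} now give $\cA_j=\End_G(V^{\otimes j})$, where
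\[
G=\Sym_n,\quad GL(V),\quad O(V),\quad GL(U),\quad O(U),
\]
respectively. Thus $L_j^\nu=\Hom_G(X^\nu,V^{\otimes j})$. Here $X^\nu$ is $\Sp^{(n-|\nu|,\nu)}$ for $\Sym_n$, the Schur module for a general linear group, and its traceless part for an orthogonal group. At level $j-\frac12$ of $\fm P$, replace $\Sym_n$ by $\Sym_{n-1}$ and $V^{\otimes j}$ by $V^{\otimes(j-1)}\otimes e_n$ \cite[Section 3]{HR}. The conditions in Table~\ref{tab:families} say that $X^\nu$ exists and is nonzero. Part (a) is the branching rule for $\Sym_{n-1}\subset\Sym_n$, the Pieri rule, or its orthogonal analogue, in which one adds or removes a cell subject to the bound on the first two columns \cite{Wen}.

For (b), factor $f_y=u\,y\,u^{\mathsf T}$, where $u$ is the injective $G$-map on $V^{\otimes p}$ given by the top half of $f$. Hence $f_y$ has the same rank on $L_c^\nu$ as $y$ has on $\Hom_G(X^\nu,V^{\otimes p})$. This space is zero if $p<|\nu|$ and is $\Sp^\nu$ if $p=|\nu|$. For the classical groups, that is Weyl's construction \cite{Wey}. For the symmetric groups it follows from Young's rule: words that use $t$ distinct letters of the permuted alphabet contribute only shapes with $|\nu|\leqslant t$, and the words with $p$ distinct such letters contribute $\Sp^\nu$ when $|\nu|=p$.

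For the planar families we use the following result \cite{Jon83,GHJ,Wes}. Suppose that a tower of Temperley--Lieb algebras with loop value $\beta$ is represented by $*$-algebras carrying a faithful Markov trace. Its irreducible modules are labelled by numbers $\eta\geqslant0$ of through strands, and restriction changes $\eta$ by $\pm1$. There is no bound on $\eta$ if $\beta\geqslant2$, and $\eta\leqslant\ell-2$ if $\beta=2\cos(\pi/\ell)$. On the module $\eta$, a diagram with fewer than $\eta$ through strands acts as zero, and a symmetric diagram with exactly $\eta$ has rank one.

The normalized matrix trace is a faithful Markov trace for $\fm{TL}$, with $\beta=n$ and $\eta=|\nu|$. It is also one for $\fm{PP}$, where level $c$ corresponds to $2c$ strands, $\beta=\sqrt n$, and $\eta$ is as in Table~\ref{tab:families} \cite{Jon94,HR}. The values $n=1,2,3$ give $\ell=3,4,6$. This settles these two families. For $\fm M$ and $\fm{PR}$, repeat the argument for groups in the category spanned by the diagrams on $U$. Its simple objects $X^{(\eta)}$ are the Temperley--Lieb objects for $\beta=n-1$ and the powers $U^{\otimes\eta}$, respectively. Each occurs once in $V^{\otimes\eta}$ and in no lower power. If $n=1$, then $U=0$ and only $\eta=0$ remains.
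\end{proof}

\subsection{Seminormal matrix units}
Let $z_c^\nu\in\cA_c$ be the central idempotent of $L_c^\nu$. For an admissible tableau $S$, put $e_S=\prod_c z_c^{S(c)}$, where $c$ runs over the levels up to $k$. By Proposition~\ref{prop:rep}(a), these are orthogonal primitive idempotents with sum $1$. If $w\in\cW$ corresponds to $(T,S)$, choose a nonzero element $E_w$ of the line $e_S\cA_ke_T$. The $E_w$ are the \defn{seminormal matrix units}, and they form a basis of $\cA_k$. In particular,
\begin{equation}\label{eq:dim}
\dim\cA_k=\#\cW .
\end{equation}

\section{Application: bases of centralizer algebras}\label{sec:basis}

\begin{center}
\framebox{\begin{minipage}{0.85\textwidth}
In Sections~\ref{sec:basis} and~\ref{sec:rank} we use the following convention. For the family $\fm P$, a \defn{chain} is a nesting, $\varepsilon=1$, and $\chi$ is the trivial character. For the other eight families, a chain is a crossing, $\varepsilon=-1$, and $\chi$ is the sign character.
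\end{minipage}}
\end{center}

\subsection{An order on diagrams}
Put $\theta(\pi)=\varepsilon\sum(b-a)^2$, summed over the arcs of $\pi$. Write $\sigma\prec\pi$ if $r_c(\sigma)\leqslant r_c(\pi)$ for every cut $c$, and either one of these inequalities is strict or $\theta(\sigma)<\theta(\pi)$. This is a partial order, and it does not depend on $n$.

Fix $\pi$ and a level $c$, and let $(a_1,b_1),\dots,(a_p,b_p)$ be the arcs over $c$. Let $Z$ consist of their endpoints, together with $j$ if $c=j-\frac12$ for an integer $j$. Given any set partition $\rho$ of $Z$, replace these $p$ arcs by the arcs of $\rho$. The connected components of the resulting graph form a set partition $\pi[\rho]$, and
\[
d_{\pi[\rho]}=d_\rho\prod_{(a,b)\text{ an arc of $\pi$ not over }c}\delta(x_a,x_b).
\]
So a linear relation among the functions $d_\rho$ gives the same relation among the $d_{\pi[\rho]}$. We call $\rho$ \defn{full} if its arcs are the pairs $(a_{h(i)},b_i)$ for some $h\in\Sym_p$, and then we write $\pi^h=\pi[\rho]$.

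\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item[(a)] If $\rho$ is not full, then $\pi[\rho]\prec\pi$.
\item[(b)] Let $H\subseteq\Sym_p$ be the product of the symmetric groups of some disjoint chains over $c$. Then $\pi^h\prec\pi$ for every $h\neq1$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider any graph whose components are the blocks of a set partition $\sigma$, and any cut $c'$. A block has at most one arc over $c'$. If it has one, then each of its elements is at most $c'$ or at least $c'+1$, and both kinds occur. Being connected, the block then contains an edge over $c'$. So $r_{c'}(\sigma)$ is at most the number of edges over $c'$.

Apply this to the graph that defines $\pi[\rho]$. If $c'\leqslant c$, the arcs of $\rho$ over $c'$ have distinct left endpoints $a_i\leqslant c'$. For each of them, the removed arc $(a_i,b_i)$ was also over $c'$. Hence $r_{c'}(\pi[\rho])\leqslant r_{c'}(\pi)$. For $c'\geqslant c$, use right endpoints instead. Equality at $c'=c$ requires $\rho$ to have $p$ arcs over $c$. These use every $a_i$ as a left endpoint and every $b_i$ as a right endpoint. There is then no room for another arc, so $\rho$ is full.

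(b) The diagrams $\pi$ and $\pi^h$ have the same sets of left and right endpoints. Hence they have the same numbers $r_{c'}$ and the same value of $\sum(a^2+b^2)$. By the rearrangement inequality, a nesting is the unique pairing of its endpoints that minimizes $\sum ab$, and a crossing is the unique one that maximizes it. Thus $\theta(\pi^h)<\theta(\pi)$.
\end{proof}

\subsection{Straightening}

\begin{lemma}\label{lem:straighten}
If $\pi$ is not admissible, then $d_\pi$ is a linear combination of matrices $d_\sigma$ with $\sigma\prec\pi$ in the same family. For $\fm P$, $\fm S$ and $\fm B$, the coefficients may be taken to be integers.
\end{lemma}

\begin{proof}
Choose a level $c$ at which $\mu=w_\pi(c)$ violates Table~\ref{tab:families}, and keep the notation above.

\smallskip
\emph{The family $\fm P$.} Put $m=\mu_1$, and number the arcs so that the first $m$ form a nesting. The set $Z_0=Z\setminus\{b_{m+1},\dots,b_p\}$ has more than $n$ elements. Two of its variables must be equal, so
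\begin{equation}\label{eq:pigeon}
\prod_{i>m}\delta(x_{a_i},x_{b_i})\prod_{\substack{u,v\in Z_0\\u<v}}\bigl(1-\delta(x_u,x_v)\bigr)=0 .
\end{equation}
Expanding gives one term $\pm d_\rho$ for each graph on $Z_0$. The set partition $\rho$ is full exactly when the edges of the graph form a perfect matching of $a_1,\dots,a_m$ with $b_1,\dots,b_m$. All these terms have the sign $(-1)^m$. Therefore $\sum_{h\in\Sym_m}d_{\pi^h}$ is an integer combination of terms $d_{\pi[\rho]}$ with $\rho$ not full. By Lemma~\ref{lem:order}, every term of this relation other than $d_\pi$ is smaller than $\pi$.

\smallskip
\emph{The families $\fm S,\fm B,\fm R,\fm{RB}$.} Let $K(x,y)=\delta(x,y)$ for $\fm S$ and $\fm B$, and $K(x,y)=\delta(x,y)-1/n$ for $\fm R$ and $\fm{RB}$. The $n\times n$ matrix $K$ has rank $n$ or $n-1$, respectively. By Greene's theorem, there are disjoint crossings indexed by $I,J\subseteq[p]$ with $|I|+|J|>\rk K$, where $J=\emptyset$ for $\fm S$ and $\fm R$. Consequently
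\[
\det\bigl(K(x_u,x_v)\bigr)=0,\qquad
u\in\{a_i\}_{i\in I}\cup\{b_i\}_{i\in J},\quad v\in\{b_i\}_{i\in I}\cup\{a_i\}_{i\in J}.
\]
Multiply by $\delta(x_{a_i},x_{b_i})$ for all $i\notin I\cup J$ and expand. Each term is a multiple of some $d_\rho$ with $\pi[\rho]$ in the family. A term is full exactly when it uses no constant $-1/n$ and pairs the rows indexed by $I$ with the columns indexed by $I$. The full terms therefore contribute $\sum_{h\in\Sym_I\times\Sym_J}\sgn(h)\,d_{\pi^h}$, and Lemma~\ref{lem:order} applies again.

\smallskip
\emph{The planar families.} Here $\mu=(p)$ and the arcs over $c$ form a nesting. Let $c_0=p$ if $c$ is an integer, and $c_0=p+\frac12$ otherwise. Since $(p)$ is not admissible at level $c_0$, every irreducible $\cA_{c_0}$-module has a label $\nu$ with $|\nu|<p$. By Proposition~\ref{prop:rep}(b), a projection of width $|\nu|$ acts on it nontrivially. The ideal spanned by the non-identity diagrams thus annihilates no irreducible module, so it is all of $\cA_{c_0}$.

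Write the identity as a combination of non-identity diagrams. If $c_0=p+\frac12$, identify the variables at $p+1$ and $\ov{p+1}$. Transport the relation to $Z$ by the order-preserving bijection. It expresses the nesting as a combination of terms $d_\rho$ with $\rho$ planar and not full. Each $\pi[\rho]$ arises by cutting $p$ parallel arcs and gluing in a planar diagram of the family, so it is in the family. Now use Lemma~\ref{lem:order}(a).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:basis}
For each of the nine families and all $n,k\geqslant1$, the diagrams that insert to pairs of $n$-admissible tableaux form a basis of $\cA_k$. Every $d_\pi$ is a linear combination of the $d_\sigma$ with $\sigma\preceq\pi$ admissible.
\end{theorem}

\begin{proof}
The second statement follows from Lemma~\ref{lem:straighten} by induction along $\prec$. So the admissible diagrams span $\cA_k$. By \eqref{eq:bij} and \eqref{eq:dim}, there are exactly $\dim\cA_k$ of them.
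\end{proof}

It follows that the span of any lower set of diagrams has its admissible members as a basis. This applies, for instance, to the ideal spanned by the diagrams with at most $p$ propagating blocks.

\begin{example}
For $\fm P$ with $n=2$, the basis consists of the $2^{2k-1}$ set partitions of $[2k]$ into intervals. For $\fm P$ with $n=3$ and $k=2$, it consists of the $14$ diagrams other than the identity. For $\fm B$, it consists of the perfect matchings in which any two disjoint crossings over a common cut have at most $n$ arcs in total. When $n=2$ and $k=3$, this discards the five non-identity permutations and leaves $10$ diagrams.
\end{example}

\subsection{Integral forms}
Formula \eqref{eq:d} defines a matrix over any commutative ring $\Bbbk$.

\begin{theorem}\label{thm:integral}
For $\fm P$ and $\fm B$, the $n$-admissible diagrams form a $\Bbbk$-basis of the image of the diagram algebra in $\End_\Bbbk((\Bbbk^n)^{\otimes k})$.
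\end{theorem}

\begin{proof}
Let $M$ be the $\ZZ$-span of the $d_\pi$ in the group of all functions $[n]^{2k}\to\ZZ$. By Lemma~\ref{lem:straighten} and Theorem~\ref{thm:basis}, the admissible diagrams are a $\ZZ$-basis of $M$. It remains to show that $M$ is a direct summand of that group.

For $\fm P$, M\"obius inversion shows that $M$ contains the indicator function of each $\Sym_n$-orbit. So $M$ is the group of all invariant functions, which is a summand.

For $\fm B$ we use products of minors, as in \cite{DP}. The rank of $M$ is $\dim(V^{\otimes2k})^{O(V)}$. This is the number of standard Young tableaux $t$ with $2k$ cells and at most $n$ rows, all of even length \cite{BR}. The columns $C_1,C_2,\dots$ of such a tableau come in pairs of equal length, so we may set
\[
g_t=\prod_i\det\bigl(\delta(x_a,x_b)\bigr)_{a\in C_{2i-1},\,b\in C_{2i}}\ \in M .
\]
If $g_t(x)\neq0$, then $x$ is injective on every column. The lexicographically least word with this property has $x_a$ equal to the row of $a$ in $t$, and there $g_t=1$. Distinct tableaux give distinct words. Hence the values of the $g_t$ contain a unitriangular submatrix of size equal to the rank of $M$. So the $g_t$ span a summand that is contained in $M$ and has the same rank, and this summand equals $M$.
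\end{proof}

\section{Application: from seminormal forms to the insertion}\label{sec:rank}

\subsection{The rank formula}
Define a matrix $F$, with rows indexed by all diagrams of the family and columns indexed by $\cW$, by
\[
d_\pi=\sum_{w\in\cW}F_{\pi,w}E_w .
\]
Write $\rk(D,Y)$ for the rank of the submatrix with rows $D$ and columns $Y$. It does not depend on the scaling of the $E_w$.

Let $\kappa_t(\mu)$ be the number of cells in the first $t$ rows of $\mu$ for $\fm P$, and in the first $t$ columns for the other families. Write $\nu\sqsubseteq\mu$ if $|\nu|<|\mu|$, or if $|\nu|=|\mu|$ and $\kappa_t(\nu)\geqslant\kappa_t(\mu)$ for all $t$. We order $\cW$ by setting $v\sqsubseteq w$ when $v(c)\sqsubseteq w(c)$ at every level $c$.

\begin{lemma}\label{lem:support}
Suppose that $\pi$ has $p$ arcs over the level $c$. Choose disjoint chains over $c$, let $H$ be as in Lemma~\ref{lem:order}(b), and put $x=\sum_{h\in H}\chi(h)\,d_{\pi^h}$. If $E_w$ occurs in $x$, then either $|w(c)|<p$, or $|w(c)|=p$ and, for every $t$, any $t$ of the chains contain at most $\kappa_t(w(c))$ arcs in total.
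\end{lemma}

\begin{proof}
Assume $c\leqslant k$; otherwise exchange the rows and multiply on the right in what follows. Restrict $\pi$ to $[\lceil c\rceil]$, and let $B_i$ be the block with largest element $a_i$. This defines a projection $f$ of width $p$ in the family. (If $\pi$ is planar, then so is $f$, because an arc of the restriction that passed over $a_i$ would cross $(a_i,b_i)$. In that case $H$ is trivial.)

The unmarked blocks other than the $B_i$ are whole blocks of $\pi$. If there are $e$ of them, then $f_hd_\pi=n^e d_{\pi^h}$. So $x=n^{-e}f_yd_\pi$ with $y=\sum_{h\in H}\chi(h)h$. If $E_w$ occurs in $x$ and $\nu=w(c)$, then $z_c^\nu x\neq0$, and so $f_y$ does not annihilate $L_c^\nu$. By Proposition~\ref{prop:rep}(b), either $|\nu|<p$, or $|\nu|=p$ and $y\Sp^\nu\neq0$. In the second case, Young's rule shows that $\nu$ (if $\chi$ is trivial) or $\nu'$ (if $\chi$ is the sign) dominates the type of the Young subgroup $H$.
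\end{proof}

\begin{theorem}\label{thm:rank}
For each of the nine families and all $n,k\geqslant1$, let $D$ be a lower set of diagrams and $Y$ an upper set of $\cW$. Then
\[
\rk(D,Y)=\#\{\pi\in D\mid w_\pi\in Y\}.
\]
Moreover, the square submatrix of $F$ with rows $\{\pi\mid w_\pi\in Y\}$ and columns $Y$ is invertible.
\end{theorem}

\begin{proof}
Extend $\prec$ to a total order in which $D$ is an initial segment. The \defn{leading diagram} of a nonzero element of $\cA_k$ is the largest diagram in its expansion in the admissible basis. For a subspace $N$, let $\lead(N)$ be the set of leading diagrams of its nonzero elements. By Gaussian elimination, $\#\lead(N)=\dim N$.

For $X\subseteq\cW$, let $E(X)$ be the span of the $E_w$ with $w\in X$, and let $X^*=\{\pi\mid w_\pi\in X\}$. Call $X$ \defn{good} if $\lead(E(X))=X^*$. Both sets have $\#X$ elements, so either inclusion implies equality.

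\smallskip
\emph{Step 1.} For a level $c$ and integers $p,t,s$, the set
\[
X(c,p,t,s)=\bigl\{w\in\cW\bigm| |w(c)|<p,\text{ or }|w(c)|=p\text{ and }\kappa_t(w(c))\geqslant s\bigr\}
\]
is good. Indeed, call this set $X$ and let $\pi\in X^*$. If $r_c(\pi)<p$, choose no chains. Otherwise, Greene's theorem provides $t$ disjoint, possibly empty, chains over $c$ with at least $s$ arcs in total. The element $x$ of Lemma~\ref{lem:support} lies in $E(X)$. Its leading diagram is $\pi$, by Lemma~\ref{lem:order}(b) and Theorem~\ref{thm:basis}. Thus $X^*\subseteq\lead(E(X))$.

\smallskip
\emph{Step 2.} If $X_1$ and $X_2$ are good, then
\[
\lead(E(X_1\cap X_2))\subseteq X_1^*\cap X_2^*
\qquad\text{and}\qquad
\lead(E(X_1\cup X_2))\supseteq X_1^*\cup X_2^* .
\]
So their intersection and their union are good. The set $\{v\mid v\sqsubseteq w\}$ is the intersection of the sets $X(c,|w(c)|,t,\kappa_t(w(c)))$ over all $c$ and $t$. Hence every lower set of $\cW$ is good.

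\smallskip
\emph{Step 3.} Let $X=\cW\setminus Y$, and let $N$ be the span of the $d_\pi$ with $\pi\in D$. By Theorem~\ref{thm:basis}, a nonzero element lies in $N$ exactly when its leading diagram lies in $D$. Since $X$ is good, $\lead(N\cap E(X))=D\cap X^*$. Therefore
\[
\rk(D,Y)=\dim N-\dim(N\cap E(X))=\#(D\cap\cW^*)-\#(D\cap X^*)=\#(D\cap Y^*).
\]
Finally, a nontrivial combination of the diagrams in $Y^*$ has its leading diagram in $Y^*$, so it does not lie in $E(X)$. This is the invertibility statement.
\end{proof}

Inclusion--exclusion now gives a description of the correspondence in which no bumping appears.

\begin{cor}\label{cor:unique}
Given a diagram $\pi$ and $w\in\cW$, put $D=\{\sigma\mid\sigma\preceq\pi\}$ and $Y=\{v\mid v\sqsupseteq w\}$. Then
\[
\rk(D,Y)-\rk(D\setminus\{\pi\},Y)-\rk(D,Y\setminus\{w\})+\rk(D\setminus\{\pi\},Y\setminus\{w\})
\]
equals $1$ if $\pi$ inserts to the pair of tableaux given by $w$, and equals $0$ otherwise.
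\end{cor}

\subsection{From tableaux to irreducible modules}
Let $\mu$ be the shape of an admissible tableau, and let $p=|\mu|$. We read a tableau $S$ of shape $\mu$ as follows. For $\fm P$, read the rows from the last to the first, each in increasing order. For the other families, read the columns from the first to the last, each in decreasing order.

Define a diagram $\pi_S$ by joining the $i$th entry read to the vertex $\ov{k-p+i}$. The free blocks of $S$ are non-propagating blocks. The vertices $\ov1,\dots,\ov{k-p}$ are singletons, except that for $\fm B$ and $\fm{TL}$ they are joined in adjacent pairs.

\begin{theorem}\label{thm:modules}
There is a vector $v\in L_k^\mu$ such that the vectors $d_{\pi_S}v$, for the $n$-admissible tableaux $S$ of shape $\mu$, form a basis of $L^\mu_k$.
\end{theorem}

\begin{proof}
Either reading word of a tableau inserts to that tableau, and its recording tableau depends only on the shape. So $\pi_S$ inserts to $(T,S)$ with $T$ independent of $S$. Up to level $k-p$, the path of $T$ stays at $\emptyset$, or alternates between $\emptyset$ and $(1)$ for $\fm B$ and $\fm{TL}$. It then grows to $\mu$ by steps that add. By Table~\ref{tab:families}, $T$ is admissible, and hence so is $\pi_S$.

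The rows of $S$ (for $\fm P$) or its columns (otherwise) give disjoint chains over $k$, whose bottom vertices do not depend on $S$. Let $x_S$ be the corresponding element in Lemma~\ref{lem:support}. Its leading diagram is $\pi_S$, and it involves only $E_w$ with $w(k)\sqsubseteq\mu$. Suppose that a nontrivial combination of the $x_S$ annihilates $L_k^\mu$. Then it lies in $E(X)$ for the lower set $X=\{w\mid w(k)\sqsubseteq\mu,\ w(k)\neq\mu\}$. Its leading diagram is some $\pi_S\notin X^*$, which contradicts the fact that $X$ is good. So the $x_S$ act on $L_k^\mu$ by linearly independent operators.

Let $f$ be the projection with the same bottom half as the $\pi_S$. Then $x_S$ is a nonzero multiple of $d_{\pi_S}f_y$, where $y$ is a row symmetrizer or a column antisymmetrizer of shape $\mu$, independent of $S$. Since $\dim(y\Sp^\mu)=1$, the operator $f_y$ has rank one on $L_k^\mu$. Let $v$ span its image. The vectors $d_{\pi_S}v$ are then independent, and by Proposition~\ref{prop:rep}(a) there are $\dim L_k^\mu$ of them.
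\end{proof}

\subsection{Special case: permutations}
For the symmetric group, Steps 1 and 2 work in every characteristic. Donkin proved the next statement when the complement of $\Delta$ has a greatest element, and asked whether this hypothesis can be dropped \cite[Remark 2.14]{Don}. The statement is a multilinear counterpart of results of Bruns and Conca \cite{BC} on determinantal ideals.

\begin{prop}\label{prop:donkin}
Let $\Delta$ be an upper set of partitions of $k$ in dominance order, and let $\Bbbk$ be a commutative ring. Let $I(\Delta)$ be the ideal of $\Bbbk\Sym_k$ generated by the sums over the Young subgroups with type in $\Delta$. Then the permutations whose RSK shape is not in $\Delta$ form a basis of $\Bbbk\Sym_k/I(\Delta)$.
\end{prop}

\begin{proof}
Murphy's basis of $\ZZ\Sym_k$ has $(\dim\Sp^\lambda)^2$ elements of each shape $\lambda$, and over any ring those with shape in $\Delta$ span $I(\Delta)$ \cite{Mur}. The claim is thus that a certain integer determinant is $\pm1$, and we may assume that $\Bbbk$ is a field. Also, $\dim I(\Delta)$ is the number of permutations with shape in $\Delta$.

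Order all permutations by a total order refining $\theta$ with $\varepsilon=1$. Call $\Delta$ good if the leading permutations of $I(\Delta)$ are those with shape in $\Delta$. The set $\{\lambda\mid\lambda_1+\dots+\lambda_t\geqslant s\}$ is good: by Greene's theorem a permutation of such a shape has $t$ disjoint increasing subsequences of total length at least $s$, and the sum over their rearrangements lies in the ideal and has that permutation as its leading term. Every $\Delta$ is a union of intersections of these sets. So $\Delta$ is good by the argument of Step 2, and the remaining permutations form a basis of the quotient.
\end{proof}

\section{Application: wreath products}\label{sec:wreath}

Let $r\geqslant2$ or $r=0$. Let $G$ be the group of $n\times n$ monomial matrices whose nonzero entries satisfy $\zeta^r=1$, so that $G=G(r,1,n)$ when $r\geqslant2$. A block is \defn{balanced} if its numbers of top and bottom vertices agree modulo $r$. The diagrams with all blocks balanced span $\End_G(V^{\otimes k})$ \cite{Tan}. For $r=0$ they are the uniform block permutations.

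The \defn{colour} of an arc $(a,b)$ is the number of top vertices minus the number of bottom vertices among the elements of its block that are at most $a$, taken in $\ZZ/r\ZZ$. We insert the propagating blocks separately for each colour of the arc over $k$. A tableau now has a shape $\mu=(\mu^\gamma)_{\gamma\in\ZZ/r\ZZ}$. Its entries in component $\gamma$ have size congruent to $\gamma$, and its free blocks have size congruent to $0$. The map $\phi$ inserts $B\setminus\{k\}$ into the component given by its size.

Reversing the row insertion shows that these tableaux correspond bijectively to paths of the following kind. Each step removes a cell from some component $\gamma$ and adds a cell to component $\gamma+1$, except that an operation on component $0$ may be omitted. The levels are the integers, and a shape is \defn{$n$-admissible} if
\[
|\mu|+\mu^0_1\leqslant n,\qquad\text{where }|\mu|=\sum_\gamma|\mu^\gamma| .
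\]
We order diagrams as for $\fm P$. We write $\nu\sqsubseteq\mu$ if $|\nu|<|\mu|$, or if each $\nu^\gamma$ has the same size as $\mu^\gamma$ and dominates it.

\begin{theorem}\label{thm:wreath}
With these definitions, Theorems~\ref{thm:basis}, \ref{thm:integral} and~\ref{thm:rank} hold for the diagrams with balanced blocks, for all $n,k\geqslant1$.
\end{theorem}

\begin{proof}
Exchanging the two rows preserves colours. So the description of the paths in Lemma~\ref{lem:walk} holds for each colour separately, and this gives \eqref{eq:bij}.

The irreducible $G$-modules that occur are indexed by tuples of partitions of total size $n$. Write $X^\nu$ for the module whose tuple becomes $\nu$ when the first row of component $0$ is deleted. The module $V$ is induced from the stabilizer of a coordinate line, so tensoring with $V$ moves one cell from a component $\gamma$ to component $\gamma+1$. Since $\gamma\neq\gamma+1$, this is multiplicity free, and Proposition~\ref{prop:rep}(a) follows.

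For Proposition~\ref{prop:rep}(b), let $\gamma_i$ be the size of $B_i$ modulo $r$, and allow only permutations $h$ that preserve these colours. Replace $V^{\otimes p}$ by $V_{\gamma_1}\otimes\dots\otimes V_{\gamma_p}$, where a monomial matrix acts on $V_\gamma$ with its nonzero entries raised to the power $\gamma$. By Young's rule, words with $t$ distinct letters contribute only modules $X^\nu$ with $|\nu|\leqslant t$. For $|\nu|=p$, the multiplicity space is $\bigotimes_\gamma\Sp^{\nu^\gamma}$ if each colour $\gamma$ occurs $|\nu^\gamma|$ times among the $\gamma_i$, and it is zero otherwise. Hence Lemma~\ref{lem:support} holds in each component, with nestings of a single colour as chains.

In Lemma~\ref{lem:straighten}, use \eqref{eq:pigeon} with $m=\mu_1^0$ and a nesting of $m$ arcs of colour $0$. Deleting these arcs leaves balanced blocks, and every term $\pi[\rho]$ is obtained by merging such blocks. So the relation stays in the family, which proves Theorem~\ref{thm:basis}. The $\ZZ$-span of the diagrams is spanned by indicator functions of $\Sym_n$-orbits, because merging preserves balance. This gives Theorem~\ref{thm:integral}.

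In Step 1 of the proof of Theorem~\ref{thm:rank}, apply $\kappa_t$ to one component $\gamma$ of $w(c)$. In Step 2, intersect over $\gamma$ as well. This gives $\{v\mid v\sqsubseteq w\}$, since the inequalities $|\nu^\gamma|\geqslant|\mu^\gamma|$ are all equalities when $|\nu|=|\mu|$. Step 3 is unchanged.
\end{proof}

\end{document}
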